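\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{+10pt}}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\pagestyle{plain}
\title{Rational bisections of a rational elliptic surface: collisions, degrees, and components}
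\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a rational elliptic surface, the rational bisections in a fixed class of arithmetic genus $g$ are parametrized by a curve, the Severi curve. Recording the two branch points maps it to $\proj^2$. Greer, Helfer and Sheridan conjectured that Severi curves are eventually reducible, and that their degrees are governed by a divisor sum at collisions of branch points.

We settle both questions. (i) The collision multiplicity at two distinct sections plus an $m$-fold nodal fiber is $2\sigma(m)$, and there is a closed formula for the degree. (ii) On a general surface the irreducible components are classified by the square divisors of $g+2$, together with a class in $E_8/2E_8$. Reducible Severi curves first occur for $g=6$, with 136 components, and the number of components is unbounded. But irreducible ones occur for a set of $g$ of density $8/\pi^2$, so reducibility for all large $g$ is false. (iii) The geometric genus is $O(g^5)$.
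\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

\section{Introduction}

A rational bisection of an elliptic fibration over $\proj^1$ has two branch points. On a rational elliptic surface such bisections move in one-parameter families, and in every family the two branch points eventually collide. We find equations for the family near each collision, and use them to read off its degree, its components, and a bound for its genus. The questions come from Greer, Helfer and Sheridan \cite{ghs}. Their work and other related results are discussed in Section \ref{earlier}.

\epoint{Outline of the paper}
The theorems are stated in Section \ref{dr}. In Section \ref{glue} we construct all bisections near a collision by solving a linear gluing problem. At a nodal fiber the solutions form binomial curves $q_1^a=cq_2^b$ with $ab=m$, which explains the divisor sum. In Section \ref{div} we separate components by divisibility in the Mordell--Weil group of a K3 double cover. In Section \ref{irr} we show that there is no other invariant, using the Torelli theorem and monodromy around surfaces with a cuspidal fiber. Section \ref{genus} bounds the genus, and Section \ref{fq} lists some questions that remain.

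\section{Definitions and results}
\label{dr}

The ground field is $\com$. We write $\sigma(m)$ for the sum of the divisors of $m$.

\bpoint{Classes of bisections}
Let $\pi:R\to\proj^1$ be a rational elliptic surface with zero section $O$ and twelve nodal fibers. The fiber class is $F=-K_R$. The group $E$ of sections, with the height pairing, is the $E_8$ lattice. If $Q(w)=\frac12\langle w,w\rangle$, then
$$(P)\cdot(P')=Q(P-P')-1,$$
where $(P)$ denotes the section $P$ regarded as a divisor \cite{shioda}. The form $Q$ descends to $E/2E\to\zed/2$. Of the 255 nonzero classes, 120 are odd and 135 are even.

Let $L$ be a divisor class with $L\cdot F=2$. Its arithmetic genus is $g=L^2/2$, and we put
$$n=g+2.$$
On the generic fiber $L$ is equivalent to $(O)+(S)$ for a unique $S\in E$. Let $\tau$ be the class of $S$ in $E/2E$. Whenever $P+P'=S$ there is an integer $m$ with
\begin{equation}\label{class}
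L=(P)+(P')+mF, \qquad n=Q(P-P')+2m,
\end{equation}
the second formula being obtained by squaring the first. Thus $n\equiv Q(\tau)\pmod 2$. Every pair $(\tau,n)$ satisfying this congruence occurs, and it determines $L$ up to translation by $E$.

\bpoint{The Severi curve}
A {\em rational bisection} is an integral curve $B\subset R$ with $B\cdot F=2$ whose normalization $C$ is rational. The {\em Severi curve} $V(L)\subset|L|$ is the closure of the set of rational bisections of class $L$, with its reduced structure. It is empty or of pure dimension one (Lemma \ref{free}). Let $\tV(L)$ be its normalization. The branch points of $C\to\proj^1$ define a morphism
$$\beta:\tV(L)\to\Sym^2\proj^1=\proj^2 .$$
Let $d(L)=\deg\beta^*\oh(1)$, and let $\Delta\subset\proj^2$ be the diagonal conic. The {\em collision multiplicity} $\mu(B)$ of $B\in|L|$ is the sum of the multiplicities of $\beta^*\Delta$ at the points of $\tV(L)$ over $B$.

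\tpoint{Theorem}\label{coll}
{\em Let $P\neq P'$ be sections, $N$ a nodal fiber, and $m\geq1$. Then
\begin{align*}
\mu\big((P)+(P')\big)&=(P)\cdot(P'),\\
\mu\big((P)+(P')+mN\big)&=2\sigma(m),\\
\mu\big(2(P)+mN\big)&=\begin{cases}\sigma(m)-1&\text{if $m$ is a square,}\\ \sigma(m)&\text{otherwise.}\end{cases}
\end{align*}
All other divisors have $\mu=0$.}

Let $r_\tau(j)$ be the number of $w\in E$ in the class $\tau$ with $Q(w)=j$.

\tpoint{Corollary}\label{degree}
{\em For $n\geq1$,
$$d(L)=\frac{n-1}{4}\,r_\tau(n)+6\sum_{m\geq1}\sigma(m)\,r_\tau(n-2m)-6\epsilon,$$
where $\epsilon=1$ if $\tau=0$ and $n/2$ is a square, and $\epsilon=0$ otherwise. For $n\leq0$, $d(L)=0$.}

\bpf
We have $2d(L)=\sum_B\mu(B)$. Unordered pairs $\{P,P'\}$ with sum $S$ correspond to pairs $\pm w$ in the class $\tau$, by $w=P-P'$. Now apply (\ref{class}) and Theorem \ref{coll}, with twelve choices for $N$.
\epf

The first values are given in Table 1. Three of them are checked by classical methods in Section \ref{checks}.

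\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$g$&0&1&2&3&4&5&6\\ \hline
$\tau\neq0$&4&40&192&624&1616&3600&7168\\ \hline
$\tau=0$&0&---&198&---&1464&---&8136\\ \hline
\end{tabular}
\end{center}
\caption{The degree $d(L)$}
\end{table}

Call a pair $(k,\tau_0)$, with $k\geq1$ and $\tau_0\in E/2E$, {\em admissible} for $L$ if $k\tau_0=\tau$ and $n_0=n/k^2$ is an integer satisfying
$$n_0\equiv Q(\tau_0)\!\!\pmod 2,\qquad n_0\geq2,\qquad (\tau_0,n_0)\neq(0,2).$$
Below, ``general'' refers to a dense Zariski open set of surfaces, which may depend on $n$.

\tpoint{Theorem}\label{comp}
{\em For every $R$, the set of irreducible components of $V(L)$ maps naturally onto the set of admissible pairs. For general $R$ this map is a bijection, and $\beta$ is birational onto a plane curve of degree $d(L)$.}

To count the pairs, let $s(n)$ be the number of odd $k\geq1$ such that $k^2\mid n$ and $k^2<n$. Put $\nu(1)=0$ and $\nu(2)=135$. For $j\geq3$, put $\nu(j)=120$ if $j$ is odd and $\nu(j)=136$ if $j$ is even. Odd $k$ forces $\tau_0=\tau$, and even $k$ forces $\tau=0$, so we get the following.

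\tpoint{Corollary}\label{count}
{\em For general $R$ and $n\geq1$, the number of irreducible components of $V(L)$ is
$$s(n)\quad\text{if }\tau\neq0,\qquad\qquad s(n/2)+\sum_{k\ \mathrm{even},\ k^2\mid n}\nu(n/k^2)\quad\text{if }\tau=0.$$}

Thus for $\tau\neq0$ and $n\geq2$, the curve is irreducible exactly when the odd part of $n$ is squarefree or $n$ is the square of an odd prime. These $n$ have density $8/\pi^2$, and the first reducible case is $g=16$. For $\tau=0$ the first reducible case is $g=6$, with 136 components, while the curve is irreducible whenever $n/2>1$ is odd and squarefree.

\tpoint{Theorem}\label{gen}
{\em Let $Z$ be a component of $\tV(L)$, and let $d_Z$ be the degree of $\beta^*\oh(1)$ on $Z$. Then the genus of $Z$ is at most $1+\frac94d_Z$. The sum of the genera of all components is $O(g^5)$.}

Two standard lemmas will be used several times. In the first, $R$ may have cuspidal as well as nodal fibers.

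\tpoint{Lemma}\label{free}
{\em Every component of $V(L)$ has dimension one. Its general member is immersed, has trivial normal bundle, and misses the singular points of the fibers. Neither of its branch points is constant along the component.}

\bpf
As $-K_R\cdot B=2$, each rational bisection moves in a family of dimension at least one. This family dominates $R$. So at a general member the normal sheaf modulo torsion has a nonzero section. The normal sheaf has degree $0$, so it has no torsion and is trivial. Hence the family has dimension one, and its evaluation map is \'etale along a general member. In particular a general member misses any given finite set.

At a ramification point the bisection is tangent to the fiber, so a nonzero normal vector has nonzero image under $d\pi$. This image is the velocity of the branch point.
\epf

\tpoint{Lemma}\label{extend}
{\em Let $\mathcal X\to T$ be a flat projective family of integral curves of arithmetic genus one, with $\mathcal X$ and $T$ smooth. Then every rational section extends to a section.}

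\bpf
The closure $D$ of the rational section is a Cartier divisor, and $\oh(D)$ has degree one on each fiber. Its direct image is therefore a line bundle compatible with base change. A local generator vanishes on no fiber, so it cuts out a relative Cartier divisor of degree one. This is the required section.
\epf

\section{Gluing sections near a collision}
\label{glue}

\bpoint{Coordinates}
Let $G\to\proj^1$ be the smooth locus of $\pi$. It is a group scheme, with Lie algebra $\fg\cong\oh(-1)$ and exponential map $\exp:\fg\to G$. Fix $t_0\in\proj^1$ and a small disc $U=\{|s|<\rho\}$ centered there. Let $Y$ be the complement of $\{|s|\leq\rho/2\}$ in $\proj^1$, and let $W=U\cap Y$.

If the fiber $N$ over $t_0$ is nodal, we use the standard model \cite[V.9--10]{bhpv}
$$G|_U=(U\times\com^*)/\!\sim,\qquad (s,z)\sim(s,sz)\ \text{ for }s\neq0 ,$$
and trivialize $\fg$ so that $\exp(\eta)$ is $z=e^\eta$. The quotient map is a local isomorphism, and a section $P$ is given over $U$ by a unit $z=p(s)$. The choice between $z$ and $1/z$ amounts to ordering the two branches at the node. We call it an {\em orientation} of $N$.

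For $e=(e_1,e_2)$ near $0$, consider
$$A=\{(x,y): xy=e_2,\ |x+y+e_1|<\rho\},\qquad s=x+y+e_1 .$$
This is a double cover of $U$ branched at $s=e_1\pm2\sqrt{e_2}$. So $e_1,e_2$ are coordinates on $\Sym^2\proj^1$ at $2t_0$, in which $\Delta=\{e_2=0\}$. Over $W$ there are two sheets, the {\em first} with $x\approx s$ and the {\em second} with $y\approx s$. Attach copies $Y$ and $Y'$ of $Y$ along them. The result is the double cover $C_e\to\proj^1$ with these branch points.

\tpoint{Lemma}\label{cousin}
{\em Let $h,h'$ be holomorphic on $W$. Consider the equations
$$\eta_A-\eta_Y=h\ \text{ on the first sheet},\qquad \eta_A-\eta_{Y'}=h'\ \text{ on the second sheet},$$
for sections of $\fg$ on $A$, $Y$ and $Y'$. They have a solution if and only if $\ell_e(h-h')=0$, where
$$\ell_e(f)=\frac1{2\pi i}\oint f(s)\,\frac{u(s,e)\,ds}{\sqrt{(s-e_1)^2-4e_2}} .$$
Here $u$ is a holomorphic unit for $s\in U$ and $e$ near $0$, normalized so that $\ell_e(1)=1$. The solution is unique and depends holomorphically on $(e,h,h')$. If $e=0$ and $h,h'$ are holomorphic on $U$ with $h(0)=h'(0)$, then $\eta_Y=\eta_{Y'}=0$.}

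\bpf
Let $t$ be an affine coordinate near $t_0$, and let $t_1,t_2$ be the branch points. A section of $\fg$ on $C_e$ has the form $\alpha+\alpha'\sqrt{(t-t_1)(t-t_2)}$, with $\alpha$ a section of $\oh(-1)$ and $\alpha'$ a section of $\oh(-2)$. So the equations split into two Cousin problems for the cover $\{U,Y\}$ of $\proj^1$.

Neither bundle has global sections, $H^1(\oh(-1))=0$, and $H^1(\oh(-2))\cong\com$ by a contour integral. Writing this integral in the coordinate $s$ gives $\ell_e$. The solutions are Cauchy integrals, and so depend holomorphically on the data. In the last case, $\eta_A=(h,h')$ is a solution on the nodal curve $A$.
\epf

If $f$ is holomorphic on $U$, then $\ell_{(e_1,0)}(f)=f(e_1)$.

\epoint{Limits}\label{limits}
Take a branch of $V(L)$, with parameter $\varepsilon$, whose center is mapped by $\beta$ to $2t_0$. After replacing $\varepsilon$ by a root, we have maps $\psi:C_e\to G$ for $\varepsilon\neq0$, with $e=e(\varepsilon)$. By Lemma \ref{free}, their branch points lie under smooth fibers.

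By Lemma \ref{extend}, $\psi$ extends across $\varepsilon=0$ away from $t_0$. So there are sections $P,P'$ such that
\begin{equation}\label{outside}
\psi=P+\exp(\eta_Y)\ \text{ on }Y,\qquad \psi=P'+\exp(\eta_{Y'})\ \text{ on }Y',
\end{equation}
with $\eta_Y,\eta_{Y'}\to0$. The center of the branch is $(P)+(P')+m\pi^{-1}(t_0)$ for some $m\geq0$. We now fix $t_0$, $P$ and $P'$, and find all such branches.

\epoint{Ordinary branches}\label{ordinary}
Call the branch {\em ordinary} if $\psi|_A=\exp(\eta_A)$ for some $\eta_A$. This always holds when the fiber over $t_0$ is smooth, because $A$ is an annulus and $\psi$ has a logarithm on the first sheet.

The differences $\eta_A-\eta_Y$ and $\eta_A-\eta_{Y'}$ are single-valued logarithms of $P$ and $P'$ on $W$. They therefore extend to logarithms $\lambda,\lambda'$ on $U$. The function $f=\lambda-\lambda'$ ranges over a discrete set of choices, so it is independent of $\varepsilon$. By Lemma \ref{cousin}, the branch lies on the curve
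\begin{equation}\label{ordeq}
\ell_e(f)=0 .
\end{equation}
Letting $e\to0$ gives $f(0)=0$. Hence $P$ and $P'$ meet over $t_0$, and $f$ is determined. If $P=P'$, then $f=0$, and uniqueness shows that $\psi$ is the pullback of $P$. This is not a bisection.

Suppose that $P\neq P'$ meet over $t_0$ with multiplicity $r=\ord f\geq1$. By Lemma \ref{cousin}, each $e\neq0$ near $0$ on (\ref{ordeq}) gives exactly one bisection of this form. The $\eta$'s converge as $e\to0$, so these bisections tend to $(P)+(P')$.

The equation (\ref{ordeq}) is reduced. Indeed, give $e_1,e_2$ the weights $1,2$. Up to a scalar, the part of $\ell_e(f)$ of lowest weight is the constant term in $x$ of $(x+e_2/x+e_1)^r$. This equals
$$(e_1^2-4e_2)^{r/2}\,\mathrm{P}_r\Big(e_1\big/\sqrt{e_1^2-4e_2}\Big),$$
where $\mathrm P_r$ is the Legendre polynomial. The roots of $\mathrm P_r$ are simple, so this polynomial is squarefree.

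On $\Delta$ the equation becomes $f(e_1)=0$. So {\em the ordinary branches at $t_0$ contribute $r$ to $\mu((P)+(P'))$}.

\epoint{Branches at a nodal fiber}\label{nodal}
Now let the fiber be an oriented nodal fiber $N$, and let $p,p'$ be the units representing $P,P'$. Write
$$e_1=q_1+q_2,\qquad e_2=q_1q_2,\qquad\text{so that}\qquad s=\frac{(x+q_1)(x+q_2)}{x}.$$
A branch point lies at $s=0$ exactly when $q_1=q_2$. So along our branch $q_1\neq q_2$, and we may take $q=(q_1,q_2)$ to be single-valued in $\varepsilon$. For integers $i,j$ put
$$z_{ij}(x)=(1+q_1/x)^i(1+q_2/x)^j .$$
Near each point of $A$ this is a unit times a power of $s$, so it defines a map $A\to G$. From $xy=q_1q_2$ we get
\begin{equation}\label{recip}
z_{ij}(x)\,z_{ij}(y)=\kappa\,s^{i+j},\qquad \kappa=q_1^{-j}q_2^{-i}.
\end{equation}

The map $\psi|_A$ lifts to a function $z$ with values in $\com^*$ near each zero of $s$, and also on the first sheet. Loops in these three regions generate the fundamental group of $A\setminus\{s=0\}$. So the lift that is close to $p$ on the first sheet continues to a meromorphic function $z$ on $A$. Let $i$ and $j$ be its orders at $x=-q_1$ and $x=-q_2$. They do not depend on $\varepsilon$. The quotient $z/z_{ij}$ is a unit on the annulus $A$ with winding number zero, so
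$$z=z_{ij}\,e^{\eta_A}.$$
The ordinary branches are those with $i=j=0$.

Let $\zeta(s,q)=\log z_{ij}(x)$ on the first sheet. It is holomorphic in $q$ and vanishes at $q=0$. By (\ref{recip}), on the second sheet $z=s^{i+j}\kappa\,e^{\eta_A-\zeta}$. Comparing with (\ref{outside}), and using winding numbers to match the powers of $s$, we get
$$\eta_A-\eta_Y=\log p-\zeta,\qquad \eta_A-\eta_{Y'}=\log p'+\zeta-\log\kappa$$
for some value of $\log\kappa$. By Lemma \ref{cousin} this can be solved precisely when
\begin{equation}\label{nodeq}
\kappa=c(q),\qquad\text{where } c(q)=\exp\ell_e(\log p'-\log p+2\zeta).
\end{equation}

The function $c$ is a holomorphic unit near $q=0$. So if $(i,j)\neq(0,0)$, solutions can approach $q=0$ only when $ij<0$. Number $q_1,q_2$ so that $(i,j)=(b,-a)$ with $a,b\geq1$. The branch then lies on the curve
$$\Gamma_{a,b}:\qquad q_1^a=c(q)\,q_2^b .$$
Absorbing $c$ into $q_1$, we see that $\Gamma_{a,b}$ is reduced, has $\gcd(a,b)$ branches, and meets $\{q_1q_2=0\}$ with total multiplicity $a+b$.

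Conversely, each point $q\neq0$ of $\Gamma_{a,b}$ near $0$ gives a unique map $\psi:C_e\to G$ by these formulas. Since $\log\kappa=\ell_e(\log p'-\log p+2\zeta)$, the Cousin data converge as $q\to0$. The last part of Lemma \ref{cousin} then shows that $\eta_Y,\eta_{Y'}\to0$.

\tpoint{Lemma}\label{mab}
{\em Along each branch of $\Gamma_{a,b}$ other than $q_1=q_2$, the divisors $\psi_*C_e$ tend to $(P)+(P')+abN$.}

\bpf
A limit has the form $(P)+(P')+mN$. Choose $\gamma\in\com^*$ different from $p(0)$ and $p'(0)$. Then $m$ is the number of intersections of $\psi$ with the local section $z=\gamma$ over a small fixed disc $|s|<\rho'$, for $q$ close enough to $0$. This is the sum over $k\in\zed$ of the number of zeros of $zs^{-k}-\gamma$.

We use the argument principle, writing $k_+=\max(k,0)$. The function has $(k-i)_++(k-j)_+$ poles. On the first boundary circle $zs^{-k}\approx p(0)s^{-k}$, so the winding number of $zs^{-k}-\gamma$ is $-k_+$. On the second $zs^{-k}\approx p'(0)s^{i+j-k}$, so the winding number is $-(k-i-j)_+$. Hence
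$$m=\sum_{k}\Big((k-i)_++(k-j)_+-k_+-(k-i-j)_+\Big)=\frac{i^2+j^2-(i+j)^2}{2}=ab .$$
\epf

\epoint{Proof of Theorem \ref{coll}}
We have listed all branches of $V(L)$ on which the branch points collide. Summing \ref{ordinary} over $t_0$ gives the first formula. The branches at $(P)+(P')+mN$, for $m\geq1$, come from the curves $\Gamma_{a,b}$ with $ab=m$, and
$$\sum_{ab=m}(a+b)=2\sigma(m).$$
It remains to see which points of these curves give bisections, and how often.

The line $q_1=q_2$ can be a branch of $\Gamma_{a,b}$ only if $a=b$, and then $z_{ij}=1$ along it. If $P\neq P'$ it is not a branch, since it would give a family of bisections with a constant branch point, contrary to Lemma \ref{free}. If $P=P'$ it is a branch. It contributes $2$ to the sum, and along it $\psi$ is the pullback of $P$.

On every other branch $\psi$ is birational onto a bisection. Otherwise its image would be a section, necessarily constant in the family, contradicting Lemma \ref{mab}.

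Once the sheets are labelled, a bisection determines $z$, and hence $a$, $b$ and $q$. If $P\neq P'$, the labelling is fixed by requiring the first sheet to be near $P$. So $\mu=2\sigma(m)$. If $P=P'$, both labellings occur. They give different data $(a,b,q)$, since otherwise uniqueness would make $\psi$ invariant under the involution of $C_e$. So we subtract $2$ if $m$ is a square, and then divide by two.
\epf

\section{K3 double covers and divisibility}
\label{div}

\bpoint{The lattice}\label{lattice}
Let $C\to\proj^1$ be a double cover branched at two points under smooth fibers, with involution $\iota$. Then $X=R\times_{\proj^1}C$ is an elliptic K3 surface with irreducible fibers. Let $H\subset H^2(X,\zed)$ be the orthogonal complement of the zero section and the fiber. It is unimodular of signature $(2,18)$. The group $E(C)$ of sections of $X$ is $H\cap H^{1,1}$, the height pairing being minus the intersection form \cite{shioda}.

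Invariant classes come rationally from $R$ and so are algebraic. Hence $H^\iota=E\cong E_8(-2)$. Let $\Lambda$ be its orthogonal complement in $H$. As $H$ is unimodular, the projection $\psi\mapsto\frac12(\psi-\iota\psi)$ identifies $H/E$ with the dual lattice $\Lambda^\vee$. For the same reason, $\psi\mapsto\psi+\iota\psi$ induces an isomorphism $\Lambda^\vee/\Lambda\cong E/2E$.

An indefinite even lattice whose rank exceeds the number of generators of its discriminant group by at least two is determined by its signature and discriminant form \cite[1.13.3]{nikulin}. So
$$\Lambda\cong\mathbb U\oplus\mathbb U\oplus E_8(-2),$$
where $\mathbb U$ is the hyperbolic plane.

A section $\psi\in E(C)\setminus E$ maps $C$ birationally onto a bisection $B$, and $\iota\psi$ is the only other section with this image. If $v\in\Lambda^\vee$ is the projection of $\psi$, then
$$2B^2=\big((\psi)+(\iota\psi)\big)^2=-4+2(-2v^2-2),$$
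that is, $v^2=-n$. Each $v$ in the class $\tau$ has exactly one lift $\psi\in H$ with $\psi+\iota\psi=S$. We conclude that {\em rational bisections of class $L$ with normalization $C$ correspond to pairs $\pm v\in\Lambda^\vee\cap H^{1,1}$ of square $-n$ and class $\tau$.}

\bpoint{The type of a component}\label{type}
Write $v=kv_0$ with $k\geq1$ and $v_0$ primitive in $\Lambda^\vee$, and let $\tau_0$ be the class of $v_0$. We call $(k,\tau_0)$ the {\em type} of $B$. It is locally constant in families, so by Lemma \ref{free} each component of $V(L)$ has a type. The component is {\em primitive} if $k=1$.

Suppose that $k\tau_0=\tau$, and let $L_0$ be a class with invariants $(\tau_0,n/k^2)$ and associated section $S_0$. Define $T\in E$ by $2T=S-kS_0$. By \ref{lattice}, the map $\psi_0\mapsto k\psi_0+T$ is a bijection from primitive bisections of class $L_0$ to bisections of class $L$ and type $(k,\tau_0)$. It preserves branch points, and it is induced by a rational self-map of $R$. So it identifies the primitive components of $V(L_0)$ birationally with the components of $V(L)$ of type $(k,\tau_0)$. It is therefore enough to count primitive components.

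\tpoint{Proposition}\label{exist}
{\em $V(L)$ has a primitive component if and only if $n\geq2$ and $(\tau,n)\neq(0,2)$.}

\bpf
In the excluded cases $d(L)=0$ by Corollary \ref{degree}. As $\beta$ is nonconstant on each component, $V(L)$ is empty.

In the other cases, choose $P,P'$ in (\ref{class}) so that $P-P'$ is a shortest vector of the class $\tau$. Then $Q(P-P')$ is $0$, $1$ or $2$, according as $\tau$ is zero, odd, or even and nonzero. Hence $m\geq0$, and $m\geq2$ if $P=P'$.

If $m=0$, then $n=2$ and $(P)\cdot(P')=1$. So $|L|$ is a pencil of conics, and $V(L)=|L|$ is irreducible. It is primitive because $n$ is squarefree.

If $m\geq1$, then $\Gamma_{1,m}$ is a single branch, different from $q_1=q_2$. Let $(k,\tau_0)$ be the type of the component containing it. By \ref{type} the branch is the image of a branch of $V(L_0)$ under $\psi_0\mapsto k\psi_0+T$. This operation replaces $z$ by $z^k$ times a unit, and so multiplies $(i,j)$ by $k$. Since $j=-1$ on $\Gamma_{1,m}$, we have $k=1$.
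\epf

\section{Irreducibility of the primitive part}
\label{irr}

Let $\cS\subset\com^{12}$ be the set of pairs of binary forms $(f_4,f_6)$ for which $y^2=x^3+f_4x+f_6$ defines a rational elliptic surface with irreducible fibers. Markings $E\cong E_8$ form a finite \'etale cover of $\cS$. Let $\tilde\cS$ be a connected component of this cover. The class $L$ is defined over all of $\tilde\cS$.

Over a dense Zariski open set $\cS^\circ\subset\cS$, with preimage $\tilde\cS^\circ$, the singular fibers are nodal and the components of $V(L)$ form a covering space. We first show that its monodromy is transitive on primitive components, and then that there is only one of them.

\tpoint{Proposition}\label{trans}
{\em The group $\pi_1(\tilde\cS^\circ)$ acts transitively on the primitive components of $V(L)$. For general $R$, the map $\beta$ is birational onto its image.}

\bpf
Let $\cP\subset\tilde\cS\times\proj^2$ parametrize marked surfaces with twelve nodal fibers, together with two distinct smooth fibers. It has dimension 14. The group $GL(2)$ acts on it with finite stabilizers, and the orbits are the isomorphism classes.

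Let $\cD$ be a connected component of the period domain of $\Lambda$. Let $\Gamma$ be the group of isometries of $\Lambda$ that preserve $\cD$ and act trivially on $\Lambda^\vee/\Lambda$. Monodromy on $\cP$ fixes $E$, so the surfaces $X$ define a period map
$$\varpi:\cP\to\cD/\Gamma .$$
It is algebraic \cite{borel}, and its target is normal of dimension 10.

Suppose two points have the same image. An element of $\Gamma$ extends by the identity on $E$, the zero section and the fiber. So we get a Hodge isometry between the second cohomology groups of the two K3 surfaces. It preserves the ample class given by the zero section plus three fibers. By the global Torelli theorem \cite[VIII.11]{bhpv} it is induced by a unique isomorphism, which therefore commutes with $\iota$. Passing to quotients, we see that the two points are in the same $GL(2)$-orbit. Thus the nonempty fibers of $\varpi$ are irreducible of dimension four, and $\varpi$ is open.

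Since $\Lambda$ contains two orthogonal hyperbolic planes, Eichler's criterion \cite[Proposition 3.3]{eichler} applies: the $\Gamma$-orbit of a primitive vector of $\Lambda^\vee$ is determined by its square and its class modulo $\Lambda$. So the periods orthogonal to some primitive vector of square $-n$ and class $\tau$ form an irreducible divisor $\cH\subset\cD/\Gamma$. As $\varpi$ is open with irreducible fibers, $\varpi^{-1}(\cH)$ is irreducible if it is nonempty. By \ref{lattice}, it is the set of branch divisors of primitive bisections of class $L$.

The points where $\Lambda\cap H^{1,1}$ has rank at least two form a countable union of subvarieties of codimension two in $\cP$. For very general $R$ they give only a countable subset of $\proj^2$. Away from this subset, the branch divisor determines $\pm v$, and hence the bisection. So $\beta$ is birational onto its image for very general $R$, and therefore for general $R$. The primitive components thus correspond to the components of the general fiber of $\varpi^{-1}(\cH)\to\tilde\cS$, and these are permuted transitively.
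\epf

A general point of $\cS$ where $f_4$ and $f_6$ have a common root is a surface with one cuspidal fiber. A {\em cusp loop} in $\cS^\circ$ is a conjugate of a small loop around this divisor at a general point. Since $\tilde\cS\to\cS$ is \'etale, cusp loops lift to loops in $\tilde\cS^\circ$.

\tpoint{Lemma}\label{cusp1}
{\em A cusp loop fixes each component of $V(L)$.}

\bpf
Let $R_\varepsilon$ be the family over a small disc bounded by the loop, with $R_0$ the cuspidal surface. Let $Z_\varepsilon$ be a component of $V(L)$, a priori multivalued in $\varepsilon$. Its limit in $|L|$ is a curve. Take a general point $B_0$ of a component of this curve, and an arc of general members $B_\varepsilon\in Z_\varepsilon$ tending to $B_0$.

All components of $B_0$ are rational. Since $B_0$ moves in $R_0$, while sections and singular fibers do not, $B_0$ contains a rational bisection $B'$ that is general in its family. By Lemma \ref{free}, the branch points of $B'$ lie under smooth fibers.

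The branch points of $B_\varepsilon$ cannot collide, since then, as in \ref{limits}, $B_0$ would consist of sections and fibers. So the double covers $C_\varepsilon$ tend to a smooth double cover $C_0$, which must be the normalization of $B'$. The pullback of the family of elliptic surfaces to the family $C_\varepsilon$ has smooth total space. By Lemma \ref{extend}, the maps $C_\varepsilon\to R_\varepsilon$ converge to $C_0\to R_0$.

This last map has trivial normal bundle. So at this point the space of unparametrized rational curves in the surfaces $R_\varepsilon$ is smooth over the disc. Locally it is the product of the disc with a second disc. For every determination of $Z_\varepsilon$, the slice over $\varepsilon$ contains $B_\varepsilon$, and so is contained in $Z_\varepsilon$. Hence all the determinations agree.
\epf

\tpoint{Lemma}\label{cusp2}
{\em The group generated by the cusp loops acts transitively on the 24 oriented nodal fibers.}

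\bpf
Near a cusp we may take $f_4=-3\varepsilon+O(t)$ and $f_6=2t+O(t^2)$. The two nearby nodal fibers lie over $t\sim\pm\varepsilon^{3/2}$. Their nodes are at $x_0\sim\pm\varepsilon^{1/2}$, and the branches there have slopes $\pm\sqrt{3x_0}$. So the loop exchanges two nodal fibers, and permutes their four orientations cyclically.

The values of $(f_4,f_6)$ at two distinct points of $\proj^1$ are independent, and the curve $4f_4^3+27f_6^2=0$ of singular values is irreducible. So the variety of surfaces with an ordered pair of singular fibers is irreducible. That is, $\pi_1(\cS^\circ)$ is doubly transitive on nodal fibers. Conjugating, we find that any two nodal fibers are exchanged by some cusp loop, and the lemma follows.
\epf

\epoint{Proof of Theorem \ref{comp}}
By \ref{type} and Proposition \ref{exist}, the types that occur are exactly the admissible pairs. The statement about $\beta$ is part of Proposition \ref{trans}. It remains to show that for general $R$ there is at most one primitive component.

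Choose $P$, $P'$ and $m$ as in the proof of Proposition \ref{exist}. We may assume $m\geq1$. To each oriented nodal fiber assign the component containing its branch $\Gamma_{1,m}$. This component is primitive. The construction of Section \ref{glue} depends holomorphically on the marked surface, so the assignment commutes with monodromy. By Proposition \ref{trans}, every primitive component is in its image. By Lemmas \ref{cusp1} and \ref{cusp2}, it is constant.
\epf

\section{The genus}
\label{genus}

We prove Theorem \ref{gen} by counting the zeros of a twisted differential on $Z$.

\bpoint{A residue}
Write points of $\proj^2$ as binary quadratic forms $\fb$. Let $l\subset\proj^2$ be the union of the twelve lines on which $\fb$ has a root under a nodal fiber. Away from $l\cup\Delta$, the surface $X$ carries the holomorphic 2-form $dt\wedge dx/(y\sqrt{\fb})$. Its period $\varphi_v(\fb)$ along a flat section $v$ of $\Lambda^\vee$ is homogeneous of degree $-\frac12$. A general point of $Z$ determines $\pm v$, and $\varphi_v$ vanishes along $\beta(Z)$.

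Near a collision we already know $\varphi_v$. Under the identifications $H=H^1(C,\ker\exp)$ and $H^{0,2}=H^1(C,\fg)$, the period is given by the natural map between these two groups. The local sections and logarithms of transition functions in Section \ref{glue} define a class in $H^1(C_e,\ker\exp)$, whether or not the gluing problem is solvable. This class varies continuously, so it is flat, and its image in $H^1(C_e,\fg)$ is the obstruction of Lemma \ref{cousin}. Hence, up to a unit,
\begin{equation}\label{period}
\varphi_v=\ell_e(f)\ \text{ near an ordinary branch},\qquad \varphi_v=\log\frac{q_1^a}{c\,q_2^b}\ \text{ near }\Gamma_{a,b}.
\end{equation}

These equations are reduced, and $\beta(Z)$ meets $\Delta$. So $\varphi_v$ vanishes to order exactly one along $Z$. Let $\vartheta$ be the nowhere vanishing section of $K_{\proj^2}(3)$, and put
$$\xi=\operatorname{Res}\,(\vartheta/\varphi_v).$$
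This is defined up to sign, and $\xi^2$ is a nonzero section of $K_Z^{\otimes2}\otimes\beta^*\oh(7)$ on a dense open subset of $Z$.

\tpoint{Lemma}\label{orders}
{\em The section $\xi^2$ is meromorphic, and at every point of $Z$ we have
$$\ord\xi\leq\tfrac12\ord\beta^*l+\ord\beta^*\Delta .$$}

\bpf
Let $\varphi$ be holomorphic on a smooth surface, and vanish simply along a branch. The residue of a nowhere vanishing 2-form divided by $\varphi$ has order at most $0$ on the normalization of the branch, by adjunction. Also, the desired inequality may be checked after a ramified cover of $Z$, because ramification only adds to the order of a differential. In each chart below, the point of the chart together with $v$ determines the bisection. So the normalized branch in the chart covers the germ of $Z$.

At a point not over $\Delta$, extract square roots of the equations of the lines of $l$ through its image. There are at most two such lines. The K3 surfaces acquire only ordinary double points along them, and these are resolved simultaneously on the cover. So $\varphi_v$ is holomorphic there, while $\vartheta$ has divisor $\frac12l$. The inequality follows.

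On an ordinary branch $\varphi_v$ is holomorphic in $e$, so $\ord\xi\leq0$.

On $\Gamma_{a,b}$ we have, up to a unit,
$$\vartheta=(q_1-q_2)\,q_1q_2\;d\log q_1\wedge d\log q_2 .$$
Here $l$ has equation $(q_1-q_2)^2$ and $\Delta$ has equation $q_1q_2$. By (\ref{period}), $\ord\xi=\frac12\ord\beta^*l+\ord\beta^*\Delta-1$.
\epf

\epoint{Proof of Theorem \ref{gen}}
Let $g_Z$ be the genus of $Z$. Summing Lemma \ref{orders} over $Z$ gives
$$2g_Z-2+\tfrac72d_Z\leq6d_Z+2d_Z,$$
which is the first claim. The theta series of $E_8$ gives $r_\tau(j)=O(1+j^3)$, and $\sum_{m\leq n}\sigma(m)=O(n^2)$. So $d(L)=O(n^5)$ by Corollary \ref{degree}. As $d_Z\geq1$ for each $Z$, the second claim follows.
\epf

\section{Earlier results}
\label{earlier}

\epoint{Greer, Helfer and Sheridan}
In \cite{ghs} the Severi curves of a general rational elliptic surface are shown to be connected and reduced, and their geometric genus is bounded by means of quasi-modular forms. The idea of studying them as Noether--Lefschetz loci in a family of K3 surfaces comes from that paper. So does the prediction that collision multiplicities are divisor sums \cite[Section 6]{ghs}.

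Theorem \ref{coll} and Corollary \ref{degree} determine these multiplicities and the resulting degrees. Corollary \ref{count} decides their conjecture that the curves are eventually reducible: reducible curves do appear, but for both $\tau=0$ and $\tau\neq0$ there are irreducible ones with $g$ arbitrarily large. The genus formula for plane curves, applied to Corollary \ref{degree}, would give only $O(g^{10})$ in place of Theorem \ref{gen}.

\epoint{Other Severi varieties}
Irreducibility was proved by Harris for the plane \cite{harris}, and by Testa, with one exception, for rational curves on general del Pezzo surfaces \cite{testa}. By Corollary \ref{count}, blowing up the anticanonical base point of a del Pezzo surface of degree one already allows arbitrarily many components. Pesatori \cite{pesatori} has used the group law on the K3 double covers to produce families of curves on rational elliptic and Enriques surfaces.

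\epoint{Three classical cases}\label{checks}
In low genus, $V(L)$ can be seen on one of the three double cover models of $R$ attached to the even, odd and zero classes of $E/2E$. These models are described in \cite[Section 3]{vakil}. They give independent checks on Table 1.

For $g=0$, the surface $R$ is a double cover of $\proj^1\times\proj^1$ branched along a curve of type $(4,2)$. The bisections lie over one ruling, and their branch points are the roots of a quadratic whose coefficients are quartic forms. So $d(L)=4$.

For $g=1$, the bisections lie over the tangent lines of a plane quartic, and the fibers lie over the lines through a point. A general one of the latter meets the quartic in four points. Each of these lies on ten lines tangent elsewhere. So $d(L)=40$.

For $g=2$ and $\tau=0$, the bisections lie over the bitangent planes of a genus 4 sextic on a quadric cone. A general ruling meets the sextic in three points. Projection from one of them gives a plane quintic of class 16 with 33 flexes, and hence with $105-4-33=68$ bitangents. The tangent plane of the cone gives a tacnodal tangent, which accounts for two of these and must be discarded. So $d(L)=3\cdot66=198$.

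\section{Further questions}
\label{fq}

\epoint{Multisections of higher degree}
Divisibility of $\psi$ in $E(C)/E$ makes sense for a rational multisection of any degree. Does it always classify the components? The Torelli theorem used in Proposition \ref{trans} is special to bisections.

\epoint{Special surfaces}
Theorems \ref{coll} and \ref{gen} hold for every surface with twelve nodal fibers, but we have counted components only for general surfaces. Can the primitive part become reducible on a special one?

}

\end{document}
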